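\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{The Bogomolny Equation on $\IR^3$ with a Knot Singularity: Existence, Index and Cokernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Abstract}

Smooth $SU(2)$ monopoles on $\IR^3$ exist for every mass $M>0$ and charge $k\ge0$, and their linearized equation is surjective of index $4k$ \cite{JT,Taubes}. Sun \cite{Sun} considered solutions with monodromy $\gamma\in(0,\frac12)$ around a knot $K$. For $\gamma\ne\frac14$ he proved that the linearization is Fredholm between two Hilbert spaces $\IH$ and $\IL$, and that solutions of each charge $k\ge 0$ exist when $M$ is large enough. He expected the cokernel to be always zero. We know of no later improvement of these results. This paper removes both restrictions from the existence theorem, computes the index, and shows that the cokernel need not vanish.

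Section \ref{S:index} shows that the linearization is Fredholm exactly when $\gamma\neq\frac14$, and that its index is then $4k$.

Section \ref{S:existence} constructs a finite energy solution for every $K$, every $M>0$, every $k\ge0$ and every $\gamma$, including $\frac14$. As in \cite{JT,Sun}, the method is gluing. We work in spaces of the type used by Kronheimer and Mrowka \cite{KM} and G\'erard \cite{Gerard}, whose linear theory passes through metrics with a cone angle. Here we instead drop the gauge fixing condition and prove a twisted version of a decomposition of Birman and Solomyak \cite{BS}.

Section \ref{S:limit} shows that for $\gamma\ne\frac14$ the leading coefficient of $|\Phi|$ along $K$ can be any small nonnegative $C^1$ function. So the space of solutions modulo gauge is infinite dimensional, and the poly-homogeneous expansion conjectured in \cite{Sun} can fail in every gauge.

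Section \ref{S:coker} constructs a solution with nonzero cokernel for every knot type, every $\gamma\ne\frac14$, every $M>0$ and every integer $k$, negative ones included. It borrows the device of Loss and Yau \cite{LY} of choosing a zero mode first and the potential afterwards, and the loops with prescribed average of convex integration \cite{Gromov}. For abelian Dirac operators with flux along a link, zero modes were studied by Portmann, Sok and Solovej \cite{PSS}, and the collapse of a cable onto its core by Sok and Solovej \cite{SS}. A nonabelian collapse of this kind is the last step of our construction.

\section{Introduction and set-up}

The letter $C$ denotes constants whose value may vary. Integrals use Euclidean measure unless another is shown.

\subsection{The equation and its linearization}

Let $\sigma_1,\sigma_2,\sigma_3=\sigma$ be an orthonormal basis of $su(2)$ with $\sigma_a^2=-1$ and $\sigma_1\sigma_2=\sigma_3$. A configuration $\Psi=(A,\Phi)$ consists of an $su(2)$-valued $1$-form and function. It is a solution if $V(\Psi)=*F_A-d_A\Phi$ vanishes. For $\psi=(a,\phi)$ we have $V(\Psi+\psi)=V(\Psi)+L_\Psi\psi+Q(\psi,\psi)$, where $Q$ is symmetric bilinear and
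\[
L_\Psi\psi=*d_Aa-d_A\phi+[\Phi,a],\qquad Q(\psi,\psi)=\tfrac12*[a\wedge a]-[a,\phi].
\]
The targets of $V$ and $L_\Psi$ are always understood to consist of $1$-forms. Sun's operator $\tL_\Psi$ is obtained by adjoining the $0$-form $*d_A{*a}+[\Phi,\phi]$ to $L_\Psi\psi$.

Let $\mathbf Q$ be the quaternions, with units $\tau_1,\tau_2,\tau_3$. On $W=\mathbf Q\otimes su(2)$ put $[p\otimes u,q\otimes v]=pq\otimes[u,v]$. Identify $(a,\phi)$ with the $W$-valued function $\sum\tau_ja_j-\phi$. If $D=\sum\tau_j\partial_j$ and $D_A$ is its covariant version, then $\tL_\Psi$ and its formal adjoint are
\[
\tL_\Psi=D_A+\operatorname{ad}\Phi,\qquad \tL_\Psi^\dagger=D_A-\operatorname{ad}\Phi=D+[\Psi,\cdot\,].
\]
We write $G$ for convolution with the fundamental solution $-x/(4\pi|x|^3)$ of $D$.

\subsection{The model configuration and the spaces $\IH$ and $\IL$}

Let $K$ be a smooth oriented knot, $X=\IR^3\setminus K$ and $\rho=\min\{\dist(\cdot,K),1\}$. An orthonormal Seifert framing gives positively oriented coordinates $(z,s)$ on a tubular neighbourhood $N$, with $z=\rho e^{i\theta}$. Let $\omega$ be a closed $1$-form on $X$ with bounded support which equals $d\theta$ on $N$.

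For $M>0$ and $k\in\IZ$, the Dirac monopole on $\IR^3\setminus\{0\}$ has a unit section $e$ with
\[
d_Ae=0,\qquad \Phi=\Big(M-\frac k{2r}\Big)e,\qquad F_A=\frac k{2r^2}\,e*dr .
\]
We use a smooth gauge in which $A$ and $e$ are pulled back from the unit sphere, with $A=0$ and $e=\sigma$ if $k=0$. A smooth configuration on all of $\IR^3$ is called \emph{standard} if it equals the Dirac monopole outside some ball. The model configuration is
\[
\Psi_{\gamma,M,k}=\Psi^\circ+\gamma\sigma\omega,
\]
where $\Psi^\circ$ is standard and equals $(0,M\sigma)$ on a ball containing $\supp\omega$ (everywhere, if $k=0$). Up to gauge and normalization this is the model of \cite{Sun}.

Fix a ball $B\supset\{\rho<1\}$ outside which the model is the Dirac monopole. The spaces $\IH$ and $\IL$ are the completions of $C_c^\infty(X;W)$ in the norms
\begin{equation}\label{norms}
\|\psi\|_{\IH}^2=\int\rho|\nabla\psi|^2+\int_B\rho^{-1}|\psi|^2+\int_{\IR^3\setminus B}|[e,\psi]|^2,\qquad \|f\|_{\IL}^2=\int\rho|f|^2,
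\end{equation}
which are equivalent to those of \cite{Sun}. Cut-off functions with $|\nabla\chi|\le C/\rho$ show that every $\psi$ with bounded support and finite norm belongs to $\IH$. A configuration is \emph{admissible}, with monodromy $\gamma$, mass $M$ and charge $k$, if it lies in $\Psi_{\gamma,M,k}+\IH$.

\subsection{The main results}

Throughout, $\gamma\in(0,\frac12)$, $M>0$ and $\alpha=\min\{2\gamma,1-2\gamma\}$.

\begin{theorem}\label{T:index}
Let $\Psi$ be admissible of charge $k$. Then $\tL_\Psi:\IH\to\IL$ is Fredholm if and only if $\gamma\ne\frac14$, and in that case its index is $4k$.
\end{theorem}

\begin{theorem}\label{T:exist}
For every $K$, $\gamma$, $M$ and $k\ge0$ there is an admissible solution $\Psi$ with $\int_X|F_A|^2=2\pi Mk$. If $\gamma\neq\frac14$, it can be chosen so that $\tL_\Psi:\IH\to\IL$ is surjective.
\end{theorem}

\begin{theorem}\label{T:infinite}
For every $K$, $\gamma\ne\frac14$, $M$ and $k\ge0$ there is a continuous family of admissible solutions $\Psi_c=(A_c,\Phi_c)$, parametrized by a neighbourhood of $0$ in $C^1(K;\IR)$, such that
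\begin{equation}\label{leading}
\int_N\rho^{\alpha-2}\big(|\Phi_c|-|c(s)|\rho^{-\alpha}\big)^2<\infty .
\end{equation}
If $\Psi_c$ and $\Psi_{c'}$ are gauge equivalent, then $|c|=|c'|$.
\end{theorem}

\begin{theorem}\label{T:coker}
For every knot type, every $\gamma\ne\frac14$, every $M$ and every $k\in\IZ$, there are a knot $K$ of that type and an admissible solution $\Psi$ for which $\tL_\Psi:\IH\to\IL$ is not surjective.
\end{theorem}

In Theorem \ref{T:coker} the embedding of $K$ is part of the construction, and the solution is not claimed to have finite energy. We do not decide whether a cokernel occurs for a prescribed embedding, or for a solution of finite energy.

\subsection{Remarks on gauge transformations}\label{SS:gauge}

We will use four elementary facts.

(a) Admissible solutions may be assumed smooth on $X$. By Uhlenbeck's theorem \cite{Uhl} and elliptic regularity, some gauge transformation $g\in W^{2,2}_{\rm loc}(X)$ makes the solution smooth. Approximate $g$ by a smooth $g'$, with errors decreasing rapidly along a locally finite cover of $X$. Then $g'^{-1}g$ makes the solution smooth and preserves admissibility, $\IH$ and $\IL$.

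(b) Suppose the singular term of a configuration is $\gamma\hat\sigma\,d\theta'$, where $\hat\sigma$ is a smooth unit section and $\theta'$ is the angle of any positively oriented tubular coordinates. Since $SU(2)$ is simply connected, a smooth gauge transformation supported near $K$ turns $\hat\sigma$ into $\sigma$. Next, $d\theta'-d\theta=df+\text{const}\cdot ds$ with $|\nabla^jf|\le C_j\rho^{-j}$, and a cut-off of $e^{-\gamma f\sigma}$ removes $df$. Both transformations preserve $\IH$ and $\IL$. So this singular term is as good as $\gamma\sigma d\theta$.

(c) In a suitable gauge, Dirac monopoles with different centres differ by a multiple of $e$ of size $O(r^{-2})$, with gradient $O(r^{-3})$. As $\pi_2(SU(2))=0$, this gauge extends inwards. So the choice of origin does not matter.

(d) The $SO(3)$ gauge transformation $\operatorname{Ad}\exp(-\frac12\sigma\int\omega)$ is single valued, is the identity outside a ball, and preserves $\IH$ and $\IL$. It replaces $\gamma\omega$ by $(\frac12-\gamma)(-\omega)$. After reversing $K$, this exchanges $\gamma$ and $\frac12-\gamma$. Hence in Theorems \ref{T:index} and \ref{T:coker} we may assume $\gamma\le\frac14$.

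\subsection{Analytical tools}

For a smooth configuration $\Psi$ on $X$ or on $\IR^3$, let $H_\Psi$ be the completion of the compactly supported sections in the norm $\|\psi\|_\Psi^2=\int|\nabla_A\psi|^2+|[\Phi,\psi]|^2$. The Kato and Sobolev inequalities give $\|\psi\|_{L^6}\le C\|\psi\|_\Psi$. All standard configurations with given $M,k$ define the same space, which we call $H$. Since $\rho^{-3/2}$ is locally integrable, $H\subset\IH$. We quote two results.
\begin{itemize}
\item[(T1)] If $\Psi$ is standard, then $\tL_\Psi,\tL_\Psi^\dagger:H\to L^2$ are Fredholm, and $\tL_\Psi$ has index $4k$ \cite{Taubes}.
\item[(T2)] For $M>0$ and $k\ge0$ there is a smooth solution on $\IR^3$ which differs from a standard configuration by an element of $H$. See \cite[Chapter IV]{JT} for existence and decay, and \cite[Section 5]{Sun} for this formulation.
\end{itemize}

\begin{lemma}\label{L:product}
The bracket and $Q$ are bounded maps $\IH\times\IH\to\IL$, with a bound depending on $B$ but not on $K$. If $|\Phi|\ge M/2$ outside a set of volume $v$, they are bounded maps $H_\Psi\times H_\Psi\to L^2$, with a bound depending only on $M$ and $v$.
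\end{lemma}

\begin{proof}
Apply the Sobolev inequality to $\rho^{1/2}\psi$ and use
\begin{equation}\label{L4}
\int_B\rho|\psi|^4\le\Big(\int\rho^3|\psi|^6\Big)^{1/2}\Big(\int_B\rho^{-1}|\psi|^2\Big)^{1/2}.
\end{equation}
Outside $B$ the products are at most $C(|\psi^\perp||\psi'|+|\psi||\psi'^\perp|)$, where $\perp$ denotes the part orthogonal to $e$. There $\psi\in L^6$ and $\psi^\perp\in L^2\cap L^6\subset L^3$. The same argument, with $\Phi/|\Phi|$ for $e$ and H\"older's inequality on the exceptional set, proves the second claim.
\end{proof}

By density and the Rellich theorem, multiplication by a fixed element of $\IH$ is therefore compact from $\IH$ to $\IL$. The same holds for $H$ and $L^2$.

\begin{lemma}\label{L:newton}
Let $\mathcal F$ be a $C^1$ map on the ball of radius $r$ in a Banach space, and let $T$ be a bounded linear map with right inverse $S$. Suppose $2\|S\|\,\|d\mathcal F-T\|\le1$ on the ball and $2\|S\|\,\|\mathcal F(0)\|<r$. Then $\mathcal F$ has a zero of norm at most $2\|S\|\,\|\mathcal F(0)\|$, at which $d\mathcal F$ is surjective.
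\end{lemma}

\begin{proof}
The map $f\mapsto f-\mathcal F(Sf)$ is a contraction of the ball of radius $2\|\mathcal F(0)\|$, and $d\mathcal F\circ S$ is invertible.
\end{proof}

\section{The Fredholm theory and the index}\label{S:index}

This section proves Theorem \ref{T:index}. It also treats a model operator needed in Section \ref{S:coker}.

\subsection{The operator along straight lines}

In this subsection $P\subset\IC$ is finite and nonempty, and $\rho=\dist(z,P)$ on $\IC\times\IR$. Let $\dot\IH$ and $\dot\IL$ be the spaces with squared norms $\int(\rho|\nabla\psi|^2+\rho^{-1}|\psi|^2)$ and $\int\rho|f|^2$. Sections with compact support in $(\IC\setminus P)\times\IR$ are dense in both. If $|A|\le C/\rho$, the identity $\|\nabla\varphi\|_{L^2}=\|D\varphi\|_{L^2}$ for $\varphi=\rho^{1/2}\psi$ gives
\begin{equation}\label{gradient}
\int\rho|\nabla\psi|^2\le C\int\big(\rho|D_A\psi|^2+\rho^{-1}|\psi|^2\big).
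\end{equation}
Given real numbers $\beta_p$, let $D_\beta$ be $D$ coupled to $d+i\sum_{p\in P}\beta_p\,d\arg(z-p)$, acting on $\mathbf Q\otimes\IC$-valued functions. The next lemma is a form of the estimate in \cite[Section 2.4]{Sun}.

\begin{lemma}\label{L:line}
If $P=\{0\}$ and $|\beta|<\frac12$, then $\|\psi\|_{\dot\IH}\le C_\beta\|D_\beta\psi\|_{\dot\IL}$. The same holds on $\IC\times S^1$, for a circle of any length.
\end{lemma}

\begin{proof}
Write $\psi=e^{\theta\tau_3/2}v$, with $v$ antiperiodic in $\theta$. Then $\rho D_\beta$ becomes
\[
\Big(\tau_1(\rho\partial_\rho+\tfrac12)+\tau_3\rho\partial_s\Big)+\tau_2(\partial_\theta+i\beta).
\]
The two summands anticommute and are symmetric in $L^2(d\rho\,d\theta\,ds)$. The eigenvalues of the second have absolute value at least $\frac12-|\beta|$. Hence $\int\rho|D_\beta\psi|^2\ge(\frac12-|\beta|)^2\int\rho^{-1}|\psi|^2$. Now use (\ref{gradient}).
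\end{proof}

\begin{lemma}\label{L:lines}
If all $|\beta_p|<\frac12$ and $\sum\beta_p=0$, then $D_\beta:\dot\IH\to\dot\IL$ is invertible.
\end{lemma}

\begin{proof}
After a Fourier transform in $s$, the operator is $D'+i\kappa\tau_3$ on $\IC\setminus P$. Near each $p$ it is gauge equivalent to the operator of Lemma \ref{L:line}, and for large $|z|$ to the one with $\beta=0$. A partition of unity gives a compact set $\Omega\subset\IC\setminus P$ such that, uniformly in $\kappa\in\IR$,
\[
\int_{\IC}\big(\rho|\nabla\psi|^2+\kappa^2\rho|\psi|^2+\rho^{-1}|\psi|^2\big)\le C\int_{\IC}\rho|(D'+i\kappa\tau_3)\psi|^2+C\int_\Omega|\psi|^2 .
\]
We claim that the last term can be dropped. If not, there are $\kappa_n,\psi_n$ with $\int_\Omega|\psi_n|^2=1$ for which the first term on the right tends to zero. Then $\kappa_n$ is bounded, and the Rellich theorem gives a limit $\psi\ne0$, with finite left side, which solves $(D'+i\kappa\tau_3)\psi=0$.

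Suppose $\kappa\ne0$. The operator $D'$ is symmetric and anticommutes with $i\tau_3$. Pairing the equation with $i\tau_3\psi$, which is legitimate by density, gives $\kappa\int|\psi|^2=0$.

Suppose $\kappa=0$, and put $m=\prod|z-p|^{\beta_p}$. In an eigenbasis of $i\tau_3$, each component of $\psi$ is $m$ times a holomorphic function or $m^{-1}$ times an antiholomorphic one. Since $|\beta_p|<\frac12$ and $\int\rho^{-1}|\psi|^2<\infty$, these functions have removable singularities. Since $m\to1$ at infinity, the same bound forces them to vanish. This proves the claim.

So $D_\beta$ is injective with closed range. An element $\eta\in L^2(\rho^{-1})$ which annihilates the range solves $D_\beta\eta=0$. Applying (\ref{gradient}) to cut-offs of $\eta$ gives $\eta\in\dot\IH$, so $\eta=0$.
\end{proof}

\subsection{Singular variations along the knot}

We return to $K$. Identify $\sigma^\perp\subset su(2)$ with $\IC$ so that $[\sigma,\cdot\,]=2i$. On this summand the model connection near $K$ is $d_0=d+2i\gamma\omega$. On $N$ the Euclidean metric differs from $|dz|^2+ds^2$ by a smooth term of size $O(\rho)$. So, in the moving frame,
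\begin{equation}\label{compare}
\tL_{\Psi_{\gamma,M,k}}=D_0\oplus D_{2\gamma}+O(\rho)\nabla+O(1),
\end{equation}
where $D_0$ and $D_{2\gamma}$ are the operators of Lemma \ref{L:line}, acting on the parts parallel and orthogonal to $\sigma$.

If $\gamma\le\frac14$, put $u=\rho^{-2\gamma}$ and take the upper sign below. If $\gamma>\frac14$, put $u=\rho^{2\gamma-1}e^{-i\theta}$ and take the lower sign. In both cases $|u|=\rho^{-\alpha}$ and $d_0u=-\alpha u\,(d\rho/\rho\mp i\,d\theta)$. Hence $*d_0(\pm iu\,ds)=d_0u$ in the product metric. For $c\in C^1(K;\IR)$ and a cut-off $\chi$ supported in $N$ and equal to $1$ near $K$, define
\[
\psi_c=\chi\,c(s)\,(\pm iu\,ds,\ u).
\]
The leading terms cancel when the operator is applied, so
\begin{equation}\label{psic}
|\psi_c|+\rho|\nabla\psi_c|+|\tL_{\Psi_{\gamma,M,k}}\psi_c|\le C\|c\|_{C^1}\rho^{-\alpha}.
\end{equation}

\subsection{Proof of Theorem \ref{T:index}}

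Changing $\Psi$ by an element of $\IH$ changes $\tL_\Psi$ by a compact operator. So it suffices to consider $\tL_\gamma=\tL_{\Psi_{\gamma,M,k}}$. We also allow $\gamma=0$.

Let $0\le\gamma<\frac14$. By (\ref{compare}) and Lemma \ref{L:line}, $\|\psi\|_{\IH}\le C\|\tL_\gamma\psi\|_{\IL}$ when $\psi$ is supported in a thin enough tube. Outside a thinner tube, $\tL_\gamma$ differs from $\tL_{\Psi^\circ}$ by a bounded potential of compact support, so (T1) applies. Patching gives a global estimate modulo a compact term. Thus $\tL_\gamma$ has closed range and finite dimensional kernel. It is norm continuous in $\gamma$, so its index in $\IZ\cup\{-\infty\}$ equals that of $\tL_0$.

The coefficients of $\tL_0$ are smooth across $K$, and $\IH\subset W^{1,1}_{\rm loc}(\IR^3)$. So its kernel consists of smooth sections and equals its kernel in $H$. The annihilator of its range lies in $\IL^*=L^2(\rho^{-1})\subset L^2$ and annihilates $\tL_0(H)$. Conversely, an element of $L^2$ annihilating $\tL_0(H)$ is smooth, so it lies in $\IL^*$ and annihilates $\tL_0(\IH)$. By (T1) the index is $4k$.

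Let $\gamma=\frac14$, and choose $0\ne\zeta\in C_c^\infty(-2,-1)$. Multiply $\psi_c$, with $c=1$, by $\zeta(n^{-1}\log\rho)$ and call the result $\varphi_n$. Then $\|\varphi_n\|_{\IH}^2\ge n/C$, while (\ref{psic}) gives $\|\tL_\gamma\varphi_n\|_{\IL}^2\le C/n$. A subsequence has disjoint supports, so $\tL_\gamma$ is not Fredholm. \qed

\section{Existence of solutions for all masses and monodromies}\label{S:existence}

The goal of this section is Theorem \ref{T:exist}. Here $\gamma\in(0,\frac12)$ is arbitrary. The key point is that $L_\Psi$, without gauge fixing, is surjective on a space of finite energy variations.

\subsection{Surjectivity at the model solution}

Let $Z$ be the space of complex functions on $X$ with $\nabla u,\,u/\rho\in L^2$. A form lies in $Z$ if its Cartesian components do. Cut-offs show that $C_c^\infty(X)$ is dense in $Z$. Since $2\gamma\notin\IZ$, the operator $\partial_\theta+2i\gamma$ has a bounded inverse $\Pi$ on $L^2(S^1)$. Hence the norm of $Z$ is equivalent to $\|d_0u\|_{L^2}+\|u\|_{L^2}$.

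Write $H_K=H_{\Psi_{\gamma,M,k}}$. For $k=0$, its part orthogonal to $\sigma$ is $Z$. Its part parallel to $\sigma$ is the homogeneous space $\dot W^{1,2}(\IR^3)$, because $K$ has zero capacity. It follows that $H_K\subset\IH\cap W^{1,2}_{\rm loc}(\IR^3)$ for every $k$.

\begin{lemma}\label{L:decomp}
If $a$ is a complex $1$-form on $X$ with $a,d_0a\in L^2$, then $a=a'+d_0\xi$ with $a',\xi\in Z$.
\end{lemma}

\begin{proof}
Let $\iota$ be contraction with $\partial_\theta$, and let $\Pi$ act on the coefficients of forms in the coordinates $(\rho,\theta,s)$. Cartan's formula $d_0\iota+\iota d_0=\partial_\theta+2i\gamma$ gives, on $N\setminus K$,
\[
a=d_0(\Pi\iota a)+\Pi\iota d_0a .
\]
Since $|\partial_\theta|=\rho$, both $\Pi\iota a$ and $\Pi\iota d_0a$ lie in $\rho L^2$. So $\xi_1=\chi\Pi\iota a$ belongs to $Z$, and $a_1=a-d_0\xi_1$ satisfies $a_1/\rho\in L^2$.

Complete $C_c^\infty(X)$ in the norm $\|\rho^{-1}d_0\xi\|_{L^2}+\|\xi\|_{L^2}$. The completion is contained in $Z$. Let $\xi_2$ minimize $\|\rho^{-1}(a_1-d_0\xi)\|_{L^2}^2+\|\xi\|_{L^2}^2$ on it, and put $a'=a_1-d_0\xi_2$. Then
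\[
a'/\rho\in L^2,\qquad d_0a'=d_0a,\qquad d_0^*(\rho^{-2}a')=\xi_2 .
\]
As $|\omega|\le C/\rho$ and $|\nabla\rho|\le1$, we get $da',d^*a'\in L^2$. Apply the identity $\|\nabla b\|^2=\|db\|^2+\|d^*b\|^2$ to $b=\chi_na'$, where the cut-offs $\chi_n$ exhaust $X$ and $|\nabla\chi_n|\le C/\rho$. This gives $\nabla a'\in L^2$.
\end{proof}

\begin{proposition}\label{P:model}
The operator $L_{\Psi_{\gamma,M,0}}:H_K\to L^2$ is surjective.
\end{proposition}

\begin{proof}
On the part parallel to $\sigma$, a right inverse is $G$. On the orthogonal part the operator is $(a,\phi)\mapsto *d_0a-d_0\phi+2iMa$.

The operator $*d_0$ is symmetric on compactly supported $1$-forms. The domain of its adjoint consists of the forms $a$ in Lemma \ref{L:decomp}. Approximate $a'$ and $\xi$ in $Z$ by compactly supported $a'_n$ and $\xi_n$. Since $d_0^2=0$, the forms $a_n'+d_0\xi_n$ converge to $a$ in the graph norm. So $*d_0$ is essentially self-adjoint.

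Given $f\in L^2$, we can therefore solve $(*d_0+2iM)a=f$. Write $a=a'+d_0\xi$ by Lemma \ref{L:decomp}. Then $(a',-2iM\xi)$ lies in $H_K$ and is mapped to $f$.
\end{proof}

\subsection{Gluing the knot to a smooth monopole}

\begin{proposition}\label{P:glue}
For $k\ge0$ there is a solution $\Psi\in\Psi_{\gamma,M,k}+H_K$ which has the properties in Theorem \ref{T:exist}, and for which $L_\Psi:H_K\to L^2$ is surjective.
\end{proposition}

\begin{proof}
\textbf{Step 1: the smooth monopole.} Let $\Psi_1$ be given by (T2). By (T1) and compactness, $\tL_{\Psi_1}:H\to L^2$ is Fredholm. Since $V(\Psi_1)=0$, the Weitzenb\"ock formula reads $\|\tL_{\Psi_1}^\dagger\varphi\|_{L^2}=\|\varphi\|_{\Psi_1}$ for compactly supported $\varphi$. Applied to cut-offs of an element of the $L^2$ cokernel, it shows that this element is zero. So $\tL_{\Psi_1}$ is surjective.

For small $\varepsilon$, choose a standard $\Psi'$ with $\|\Psi'-\Psi_1\|_H\le\varepsilon$. Then $\|V(\Psi')\|_{L^2}\le C\varepsilon$, and $\tL_{\Psi'}$ has a right inverse $S'$ of norm at most $C$. Below, $R$ is large depending on $\varepsilon$, and the constants depend on neither.

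\textbf{Step 2: the approximate solution.} Translate $K$ and $\omega$ by a vector $p$ with $|p|=2R$. On the ball $B_R(p)$ both $\Psi'$ and $\Psi^\circ$ equal the Dirac monopole. Put
\[
\hat\Psi=\Psi'+\gamma e\omega,\qquad \hat H=H_{\Psi^\circ+\gamma e\omega}.
\]
Adding $\gamma e\omega$ changes neither $F_A$ nor $d_A\Phi$ off the knot, so $V(\hat\Psi)=V(\Psi')$. In a radial gauge for the Dirac monopole on $B_R(p)$ we have $e=\sigma$. There $\hat\Psi$ differs from the translate of $\Psi_{\gamma,M,0}$ by a term parallel to $\sigma$ of size $O(1/R)$.

\textbf{Step 3: the right inverse.} Let $S_0$ be a right inverse given by Proposition \ref{P:model}, translated by $p$. Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to $B_{R^{1/2}}(p)$. Choose logarithmic cut-offs $\zeta_j$ equal to $1$ on $\supp f_j$, with $\zeta_1$ supported in $B_R(p)$, $\zeta_2$ vanishing on $B_{R^{1/4}}(p)$, and $\|\nabla\zeta_j\|_{L^3}\to0$ as $R\to\infty$. Set
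\begin{equation}\label{patch}
Sf=\zeta_1S_0f_1+\zeta_2S'f_2 .
\end{equation}
This map is uniformly bounded from $L^2$ to $\hat H$. In $L_{\hat\Psi}Sf-f$, the terms containing $\nabla\zeta_j$ are $o(1)\|f\|_{L^2}$ by the $L^6$ bound. The $O(1/R)$ term acts only on the part of $S_0f_1$ orthogonal to $\sigma$, which is bounded in $L^2$. Hence $L_{\hat\Psi}$ has a uniformly bounded right inverse.

By Lemmas \ref{L:product} and \ref{L:newton}, for small $\varepsilon$ there is a solution $\Psi$ with $\|\Psi-\hat\Psi\|_{\hat H}\le C\varepsilon$ and $L_\Psi$ surjective. Translate back and use Subsection \ref{SS:gauge}(c). Then $\hat\Psi$ differs from the model by a smooth element of $H_K$, parallel to $\sigma$ near $K$, and $\hat H$ becomes $H_K$.

\textbf{Step 4: the energy.} The functional $\int\langle*F_A,d_A\Phi\rangle$ is continuous on $\hat\Psi+\hat H$. Its integrand is $d\langle F_A,\Phi\rangle$, so compactly supported variations do not change it. Its value at $\Psi$ therefore equals its value at $\hat\Psi$, hence at $\Psi'$. By Stokes' theorem this is $2\pi Mk$.

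\textbf{Step 5: the cokernel.} Let $\gamma\ne\frac14$, and let $\psi\in\IH$ be in the kernel of $\tL_{\Psi_{\gamma,M,0}}$. Its part parallel to $\sigma$ solves $D\psi^\parallel=0$ on $\IR^3$ and is in $L^6$ at infinity, so it vanishes. Its orthogonal part lies in $\IL^*$ and solves $(D_A+2iM)\psi^\perp=0$. Pairing with $\psi^\perp$ and taking the imaginary part gives $\psi^\perp=0$. By Theorem \ref{T:index}, $\tL_{\Psi_{\gamma,M,0}}$ is invertible.

Use its inverse as $S_0$ in (\ref{patch}), and give $\IH$ the squared norm
\[
\int\rho\big(|\nabla_A\psi|^2+|[\Phi,\psi]|^2\big)+\int_{\{\rho<1\}}\rho^{-1}|\psi|^2,\qquad (A,\Phi)=\Psi^\circ+\gamma e\omega .
\]
The estimates of Step 3 are unchanged, so $\tL_{\hat\Psi}:\IH\to\IL$ has a uniformly bounded right inverse. The proof of Lemma \ref{L:product} gives $\|\tL_\Psi-\tL_{\hat\Psi}\|\le C\varepsilon$. So $\tL_\Psi$ is surjective.
\end{proof}

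This proves Theorem \ref{T:exist}.

\section{Prescribed limit behavior near the knot}\label{S:limit}

\begin{proof}[Proof of Theorem \ref{T:infinite}]
Let $\Psi$ be the solution of Proposition \ref{P:glue}. Since $\alpha<\frac12$, (\ref{psic}) shows that $\psi_c\in\IH\cap L^4$ and $L_{\Psi_{\gamma,M,k}}\psi_c\in L^2$. Also $\psi_c$ has bounded support and $H_K\subset L^6$. Thus
\[
(c,\psi)\mapsto V(\Psi+\psi_c+\psi)
\]
is a continuous polynomial map $C^1(K;\IR)\times H_K\to L^2$. Its derivative in $\psi$ at the origin is surjective. The implicit function theorem gives solutions $\Psi_c=\Psi+\psi_c+\psi(c)$.

Near $K$ we have $\Phi_c=c(s)u+\phi$ with $\phi\in W^{1,2}$. Hardy's inequality on the normal discs gives $\int_N\rho^{\alpha-2}|\phi|^2<\infty$, and (\ref{leading}) follows. Since $\rho^{-\alpha-2}$ is not integrable near any point of $K$, (\ref{leading}) determines $|c|$ from the gauge invariant function $|\Phi_c|$.
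\end{proof}

\begin{remark}
Section 7.1 of \cite{Sun} conjectures that admissible solutions have an expansion with leading term $\rho^{-\alpha}\psi_{-\alpha}(\theta,s)$ and smooth coefficients. For $\Psi_c$ this would force $c^2$ to be smooth. So the conjecture fails, in every gauge, when $c$ is positive and not smooth. The regularity arguments of \cite[Section 7]{Sun} and the finite dimensional description in \cite[Section 3.4]{Sun} use the gauge fixing condition, and apply only to solutions which satisfy it.
\end{remark}

\section{Solutions with nonzero cokernel}\label{S:coker}

The goal of this section is Theorem \ref{T:coker}. Fix $M>0$ and $k\in\IZ$. We first find a smooth configuration, not a solution, whose cokernel can be preserved under perturbation. Its error $V$ is then cancelled by a singularity of small monodromy along a densely packed curve. Finally that curve is replaced by a thin braid with the required monodromy and knot type.

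\subsection{Regular pairs}

\begin{lemma}\label{L:dual}
If $\Psi$ is admissible and $0\ne\eta\in\IH$ solves $\tL_\Psi^\dagger\eta=0$, then $\tL_\Psi:\IH\to\IL$ is not surjective.
\end{lemma}

\begin{proof}
It suffices to show $\eta\in L^2(\rho^{-1})=\IL^*$, since $\eta$ then annihilates the range by density. Only the component $v=\langle\eta,e\rangle$ outside $B$ is in question. If $\psi=\Psi-\Psi_{\gamma,M,k}$, then $|Dv|\le C|\psi^\perp||\eta^\perp|\in L^1\cap L^2$ there. Let $\zeta$ vanish near $B$ and equal $1$ near infinity. As $\zeta v\in L^6$, Liouville's theorem gives $\zeta v=GD(\zeta v)$. The kernel of $G$ lies in $L^1+L^2$, so $\zeta v\in L^2$.
\end{proof}

\begin{definition}
Let $\Psi$ be an admissible solution and let $\eta$ be as in Lemma \ref{L:dual}. We call $(\Psi,\eta)$ a \emph{regular pair} if the linearization of the two equations,
\[
T_{\Psi,\eta}(\psi,\xi)=\big(L_\Psi\psi,\ \tL_\Psi^\dagger\xi+[\psi,\eta]\big),
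\]
maps $\IH\oplus\IH$ onto $\IL\oplus\IL$.
\end{definition}

\subsection{A smooth configuration with cokernel}

Say that $\eta=\sum\eta^a\otimes\sigma_a\in W$ has rank three if the quaternions $\eta^1,\eta^2,\eta^3$ are linearly independent over $\IR$.

\begin{lemma}\label{L:algebra}
If $\eta$ has rank three, then $\psi\mapsto[\psi,\eta]$ is an automorphism of $W$.
\end{lemma}

\begin{proof}
Suppose $[\psi,\eta]=0$, that is, $\psi^a\eta^b=\psi^b\eta^a$ for all $a,b$. Put $u_a=\eta^a(\eta^1)^{-1}$. Then $\psi^a=\psi^1u_a$ and $\psi^1(u_2u_3-u_3u_2)=0$. Since $1,u_2,u_3$ are independent, $u_2$ and $u_3$ do not commute. So $\psi=0$.
\end{proof}

\begin{proposition}\label{P:smooth}
There are a standard configuration $\Psi_*$, a smooth $0\ne\eta_*\in H$ with $\tL^\dagger_{\Psi_*}\eta_*=0$, and a finite dimensional space $Y$ of smooth compactly supported $1$-forms, such that
\[
T_*:H\oplus Y\oplus H\to L^2\oplus L^2,\qquad T_*(\psi,y,\xi)=\big(L_{\Psi_*}\psi-y,\ \tL_{\Psi_*}^\dagger\xi+[\psi,\eta_*]\big)
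\]
is surjective.
\end{proposition}

\begin{proof}
Take a standard $\Psi$ which vanishes on some ball. Let $\mathcal N\subset L^2$ be the orthogonal complement of $\tL_\Psi^\dagger(H)$. It has finite dimension, and its elements solve $\tL_\Psi\nu=0$. By unique continuation for Dirac operators, a nonzero one cannot vanish on an open set. So the ball contains two disjoint nonempty finite sets, on each of which evaluation of $\mathcal N$ is injective. Let $p_1,\dots,p_n$ be their union. The space
\[
\Big\{(c_j)\in W^n:\ \sum_j\langle c_j,\nu(p_j)\rangle=0\ \text{ for all }\nu\in\mathcal N\Big\}
\]
then projects onto each factor $W$. Choose a generic element, so that every $c_j$ has rank three.

Let $\eta_0$ be the sum of the functions $G(c_j\delta_{p_j})$, each cut off near $p_j$. Then $\tL_\Psi^\dagger\eta_0-\sum c_j\delta_{p_j}$ is smooth, compactly supported and orthogonal to $\mathcal N$. By (T1) we can add a smooth element of $H$ to $\eta_0$ and obtain $\eta$ with $\tL_\Psi^\dagger\eta=\sum c_j\delta_{p_j}$. Near $p_j$,
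\[
\eta=-\frac{x-p_j}{4\pi|x-p_j|^3}\big(c_j+O(|x-p_j|^2)\big),
\]
which has rank three. The elements of rank three retract onto the Stiefel manifold $V_3(\IR^4)\cong SO(4)$, whose $\pi_2$ is zero. So we can alter $\eta$ inside small balls about the $p_j$ to get a smooth $\eta_*$ which has rank three on their union $U$. By Lemma \ref{L:algebra}, the equation $[\Psi_*,\eta_*]=-D\eta_*$ defines a smooth $\Psi_*$ on $U$ which vanishes near $\partial U$. Put $\Psi_*=\Psi$ elsewhere.

By Lemma \ref{L:algebra}, $[C_c^\infty(U),\eta_*]=C_c^\infty(U)$. By unique continuation this space maps onto the cokernel of $\tL_{\Psi_*}^\dagger$. Choose a finite dimensional $Y_1\subset C_c^\infty(U)$ with $\tL_{\Psi_*}^\dagger(H)+[Y_1,\eta_*]=L^2$. Then choose $Y\supset L_{\Psi_*}Y_1$ with $L_{\Psi_*}(H)+Y=L^2$, which is possible by (T1). To solve $T_*(\psi,y,\xi)=(f,g)$, first solve the first component. Then correct the second by an element $(\psi_1,L_{\Psi_*}\psi_1,\xi)$ with $\psi_1\in Y_1$.
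\end{proof}

\subsection{Regular pairs with small monodromy}

\begin{proposition}\label{P:small}
For every sufficiently small $\gamma'>0$ there is a regular pair of mass $M$, charge $k$ and monodromy $\gamma'$ along some unknotted curve $\Gamma$.
\end{proposition}

\begin{proof}
Put $J=V(\Psi_*)$, and let $y$ range over the unit ball of $Y$. Define $h$ by $\gamma'=\Lambda h^2$, where the constant $\Lambda$ is fixed in Step 2. Constants do not depend on $h$ or $y$.

\textbf{Step 1: the curve.} Divide $\IR^3$ into cubes $q$ of side $h$. Take a rectangular block of cubes which has bounded diameter, has an even number of horizontal layers, and contains the supports of all $J+y$. Walk through the bottom layer row by row, step up, retrace the route in the next layer, and continue in this way. The walk ends above its starting corner. Close it through an adjacent column outside the block. The resulting cycle is unknotted, because it ascends once and descends once.

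In each cube visited, join the centres of the entry and exit faces by a smooth unknotted arc through the interior. We require the arc to be straight and normal to the faces near its ends, and to contain a segment parallel to each coordinate axis. We use rescaled translates of a fixed finite list of arcs, with normal frames which are constant near the ends and match there. This defines $\Gamma$, and an angle $\theta$ on a tube of radius $c_0h$ about it.

\textbf{Step 2: the direction of the monodromy.} We claim that there is a smooth map $\hat\sigma:\Gamma\to S^2\subset su(2)$, equal to $\sigma$ near the faces, such that
\begin{equation}\label{average}
2\pi\gamma'\int_{\Gamma\cap q}\hat\sigma\,dx_j=\int_q(J+y)_j\qquad\text{for every cube $q$ and } j=1,2,3 .
\end{equation}
Moreover $\hat\sigma$ is smooth in $y$, with $|\partial_y^l\partial_s^m\hat\sigma|\le C_{l,m}h^{-m}$.

Choose a loop $[0,1]\to S^2$ which equals $\sigma$ near the ends and has average zero. For example, run around a great circle with equal pauses at $\pm\sigma$. The tangent planes along it span $su(2)$. By the implicit function theorem it lies in a smooth family of such loops having any prescribed small average.

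Now take an arc from the list. Off its three segments, let $\hat\sigma$ run many times through the loop of average zero, so that this part contributes as little as we wish to $\int\hat\sigma\,dx_j$. On the three segments use the family. Then $(\int\hat\sigma\,dx_j)_j$ takes any prescribed value in a fixed neighbourhood of zero, and $\hat\sigma$ depends smoothly on this value. After rescaling, (\ref{average}) asks for a value of size at most $Ch^2/\gamma'=C/\Lambda$. Fixing $\Lambda$ large proves the claim.

\textbf{Step 3: estimates uniform in $h$.} Put $w=\min\{\dist(\cdot,\Gamma)/h,1\}$. Enlarge $B$ so that it contains $\{w<1\}$ and $\Psi_*$ is the Dirac monopole outside it. For the rest of this proof, replace $\rho$ by $w$ in (\ref{norms}). For fixed $h$ this gives equivalent norms.

Since $h^{-1}\Gamma$ is built from finitely many arcs, we have for $t\in\{1,\frac32\}$
\begin{equation}\label{weight}
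\frac1{|B_r|}\int_{B_r(x)}w^{-t}\le Cm^{-t},\qquad \sup_{B_r(x)}w\le m,\qquad\text{where } m=\min\{1,w(x)+r/h\}.
\end{equation}
In particular $\int_{2B}w^{-3/2}\le C$, and $w$ is a Muckenhoupt $A_2$ weight with bounded constant. For such weights, the maximal operator $\mathcal M$ and Calder\'on--Zygmund operators, including $\nabla G$, are bounded on $L^2(w)$ in terms of that constant \cite[Chapter V]{Stein}. We claim that
\begin{equation}\label{uniform}
\int_{2B}w^{-1}|\psi|^2+\Big(\int_{2B}w|\psi|^4\Big)^{1/2}\le CI,\qquad I=\int w|\nabla\psi|^2,
\end{equation}
for compactly supported $\psi$, hence on the completion.

Let $\psi_h$ be a mollification of $\psi$ at scale $h$, and let $v=\psi-\psi_h$. The Cauchy--Schwarz inequality and (\ref{weight}) give $\int|\nabla\psi_h|^2\le CI$. Thus $\|\psi_h\|^2_{L^6}\le CI$, and H\"older's inequality bounds the contribution of $\psi_h$. Next, $|v|\le Ch\,\mathcal M|\nabla\psi|$. With Hardy's inequality on the normal discs this gives
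\[
\int w^{-1}|v|^2\le C\int w\big(h^2|\nabla v|^2+|v|^2\big)\le Ch^2I .
\]
Therefore $\int|\nabla(w^{1/2}v)|^2\le CI$. The Sobolev inequality and (\ref{L4}), with $w$ for $\rho$, finish the proof of (\ref{uniform}). Consequently Lemma \ref{L:product} holds uniformly in the new norms.

Also $T_*:\IH\oplus Y\oplus\IH\to\IL\oplus\IL$ has a uniformly bounded right inverse. To see this, let $\chi_B\in C_c^\infty(2B)$ equal $1$ on $B$. Given $(f,g)$, first take $(\chi_BG(1_Bf),0,\chi_BG(1_Bg))$. The remaining error consists of $(f,g)$ outside $B$, where $w=1$, and of terms of order zero on $2B$. By (\ref{uniform}) it is bounded in unweighted $L^2$. Remove it by Proposition \ref{P:smooth}, using that the inclusion $H\subset\IH$ is uniformly bounded.

\textbf{Step 4: the approximate solution.} Extend $\hat\sigma$ to be constant on the normal discs. Let $\chi$ be a fixed function of $\dist(\cdot,\Gamma)/h$, supported in the tube and equal to $1$ near $\Gamma$. On $\IR^3\setminus\Gamma$ put
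\[
b_0=\gamma'\chi\hat\sigma\,d\theta,\qquad f_0=J+y+*db_0,\qquad b_1=-\chi_BGf_0,\qquad b=b_0+b_1 .
\]
Then $|b_0|\le Ch/w$ and $|f_0|\le C/w$. So $f_0\in\IL$ and $b_1\in\IH$.

By Stokes' theorem, $\int_{q\setminus\Gamma}(*db_0)_j=-2\pi\gamma'\int_{\Gamma\cap q}\hat\sigma\,dx_j$. The faces contribute nothing, because $b_0$ is odd about their centres. By (\ref{average}), $f_0$ has integral zero over every cube. A cube at distance about $nh$ from $x$, with $n\ge2$, thus contributes $O(h/n^3)$ to $Gf_0(x)$. There are $O(n^2)$ such cubes, and $n\le C/h$ when $x\in2B$. By (\ref{weight}) on dyadic balls, the remaining cubes contribute at most $Ch(1+|\log w(x)|)$. With $\epsilon=h|\log h|$ we obtain
\[
|Gf_0|\le C\epsilon w^{-1/4}\ \text{ on }2B,\qquad |b|\le C\epsilon/w .
\]
By (\ref{uniform}), multiplication by $b$ has norm $O(\epsilon)$ from $\IH$ to $\IL$.

The $1$-form part of $Db$ is $-(J+y)$, up to a term $O(\epsilon)$ coming from $\nabla\chi_B$. Also $Q(b_0,b_0)=0$, because $b_0$ is $\hat\sigma$ times a real form. Hence $E=V(\Psi_*+b)+y$ is supported in $2B$ and satisfies
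\[
|E|\le C\big(\epsilon+|b|+|b_0||b_1|+|b_1|^2\big)\le C\epsilon w^{-5/4},\qquad \|E\|_{\IL}\le C\epsilon .
\]
The identities $\int_qf_0=0$ and $Q(b_0,b_0)=0$ hold for all $y$. So the $y$-derivatives of $b$ and $E$ obey the same bounds.

\textbf{Step 5: the correction.} Put $\Psi=\Psi_*+b+\psi$ and $\eta=\eta_*+\xi$. The map $\mathcal F(\psi,y,\xi)=(V(\Psi),\tL_\Psi^\dagger\eta)$ equals
\[
T_*(\psi,y,\xi)+\big(Q(\psi,\psi),[\psi,\xi]\big)+\big(E+2Q(b,\psi),\,[b,\eta_*+\xi]\big).
\]
The last term and its derivative are $O(\epsilon)$ on the unit ball. For small $h$, Lemma \ref{L:newton} gives a zero of norm $O(\epsilon)$ at which $d\mathcal F$ is surjective. By (\ref{uniform}), $\eta\ne0$. By Subsection \ref{SS:gauge}(b), $\Psi$ is admissible after a gauge transformation.

It remains to dispense with the directions in $Y$. A variation $\dot y$ induces variations $\dot\sigma\perp\hat\sigma$ and $\dot b$. Let $\lambda\in C_c^\infty(\IR^3;su(2))$ equal $\frac14[\hat\sigma,\dot\sigma]$ near $\Gamma$, so that $[\lambda,\hat\sigma]=\dot\sigma$ there. Then $(\dot b,0)$ differs from the infinitesimal gauge transformation $([\lambda,\Psi]-d\lambda,[\lambda,\eta])$ by an element of $\IH\oplus\IH$. The linearized equations annihilate this gauge transformation. Hence $T_{\Psi,\eta}$ has the same range as $d\mathcal F$, and the pair is regular.
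\end{proof}

\subsection{Flat connections along a braid}

\begin{lemma}\label{L:braid}
Let $0<\gamma<\frac14$. Let $P\subset\{|z|<1\}\times\IR/\IZ$ be a connected closed braid with an even number $n$ of strands, and let $P_s$ denote its slices. For every sufficiently small $\gamma'>0$ there is a smooth connection $\mathcal B$ on $(\IC\times\IR/\IZ)\setminus P$ with the following properties.
\begin{enumerate}
\item Its restriction $\mathcal B_s$ to each slice is flat, and $\mathcal B=\gamma'\sigma d\theta$ for $|z|\ge2$.
\item Near a strand $z=p(s)$ it equals $\gamma\hat\sigma\,d\arg(z-p(s))$ plus a smooth form, where $\hat\sigma$ is a smooth unit section.
\item Each operator $D_{\mathcal B_s}:\dot\IH\to\dot\IL$ on $(\IC\setminus P_s)\times\IR$ is invertible, with inverse bounded independently of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize the braid by $p:\IR/n\IZ\to\IC$. Put $u(s)=\cos(\pi s)\sigma_1+\sin(\pi s)\sigma_2$, and attach to the point $p=p(s+j)$ of $P_s$ the vector $u_p=u(s+j)=(-1)^ju(s)$. Since $n$ is even,
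\[
\mathcal B_s^0=\gamma\sum_{p\in P_s}u_p\,d\arg(z-p)
\]
is a periodic family of flat abelian connections with total flux zero. Its Dirac operators are invertible by Lemma \ref{L:lines}, applied with $\beta_p=\pm2\gamma$ and with $\beta_p=0$. We deform the family so that it acquires holonomy at infinity.

Consider the points $p\in P_s$ whose upward ray $p+i\IR_{>0}$ misses $P_s$. They form an open subset of $P$ which meets every slice. Choose a smooth function $\lambda$ with compact support in this subset and $\sum_{p\in P_s}\lambda(p)=1$. Let $U_0$ be a thin half-strip around $i\IR_{\ge0}$. Let $\omega_0$ be a closed form on $\IC\setminus\{0\}$, supported in $U_0$ and equal to $d\theta$ near $0$. Write $U_p,\omega_p$ for their translates. If $U_0$ is thin enough, the $U_p$ with $p\in P_s\cap\supp\lambda$ are disjoint and contain no other points of $P_s$.

On such a $U_p$ we have $\mathcal B_s^0=\gamma u_p(\omega_p+df_p)$, with $f_p$ smooth and $f_p(p)=0$. For a unit vector $u_p'$ near $u_p$, replace this by
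\[
g_p^{-1}(\gamma u_p'\omega_p)g_p+g_p^{-1}dg_p,\qquad g_p=e^{\gamma f_pu_p}.
\]
The new connection is flat and is unchanged off $\supp\omega_p$.

Consider its holonomy around $|z|=2$, based at $-2i$. This is $1$ when all $u_p'=u_p$. Its derivative in $u_p'$ there has the form $v\mapsto-\sin(2\pi\gamma)\,q_1vq_2$ with $q_1,q_2\in e^{\IR u}$, which is an automorphism of $u^\perp$. Since $\sigma\in u^\perp$, we may let $v_p$ be the preimage of $-2\pi\sigma$. Take $u_p'$ to be the normalization of $u_p+t\lambda(p)v_p$. The holonomy is then $\exp(-2\pi t\,\nu(t,s))$, with $\nu$ smooth and $\nu(0,s)=\sigma$. Solve $t|\nu(t,s)|=\gamma'$ for $t$ as a smooth function of $(\gamma',s)$.

Rotate $\nu/|\nu|$ to $\sigma$ and use parallel transport. This gives gauge transformations on $\frac32\le|z|\le3$, smooth in $(\gamma',s)$, which turn the connection into $\gamma'\sigma d\theta$. Maps from a torus to $SU(2)$ are null-homotopic, so they extend inwards, smoothly in $(\gamma',s)$, and as the identity on $|z|\le1$. Apply them and continue the connection outwards by $\gamma'\sigma d\theta$. This defines $\mathcal B_s$. Near each strand, add a cut-off of $\gamma\hat\sigma\,\partial_s\arg(z-p(s))\,ds$ to obtain $\mathcal B$. Properties 1 and 2 hold.

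For $\gamma'=0$, $\mathcal B_s$ is obtained from $\mathcal B_s^0$ by a gauge transformation with $|dg|\le C/\rho$. For small $\gamma'$ it changes by $O(\gamma')/\rho$, so invertibility persists. To get uniformity in $s$, identify nearby slices by diffeomorphisms of $\IC$ which are supported in the unit disc and are translations near the punctures. The operators are then norm continuous in $s$, and the circle is compact.
\end{proof}

\subsection{Proof of Theorem \ref{T:coker}}

We may assume $\gamma<\frac14$. By Alexander's theorem, the given knot type is the closure of a braid $P$. After one stabilization if necessary, the number of strands is even. Fix $\gamma'$ small enough for both Proposition \ref{P:small} and Lemma \ref{L:braid}. Let $(\Psi,\eta)$ be the regular pair along the unknot $\Gamma$. Take tubular coordinates $(z,s)$ for the Seifert framing of $\Gamma$, and rescale the parameter of the braid to the length of $\Gamma$. For small $\delta$ the curve
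\[
K_\delta=\{(z,s):z/\delta\in P_s\}
\]
has the given knot type.

\textbf{Step 1: the approximate pair.} For small $\varepsilon$, choose smooth $\Psi'$ and $\eta'$ within $\varepsilon$ of $\Psi$ and $\eta$ in $\IH$, with $\Psi'=(\gamma'\sigma d\theta,0)$ and $\eta'=0$ near $\Gamma$. This is possible by density. The operator $T_{\Psi',\eta'}$ has a right inverse $S'$ of norm at most $C$. Below, $\delta$ is small depending on $\varepsilon$, and the constants depend on neither.

Define $\Psi_\delta$ by replacing the connection on $|z|\le2\delta$ with the pull-back of $\mathcal B$ under $z\mapsto z/\delta$. From now on $\rho$, $\IH$ and $\IL$ refer to $K_\delta$. In the tube, $\rho$ is comparable to $\dist(z,\delta P_s)$. By properties 1 and 2 of Lemma \ref{L:braid}, the curvature on $|z|\le2\delta$ is $O(1/\rho)$. Its squared $\IL$ norm is therefore $O(\delta)$. Hence
\[
\|V(\Psi_\delta)\|_{\IL}+\|\tL_{\Psi_\delta}^\dagger\eta'\|_{\IL}\le C\varepsilon .
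\]

\textbf{Step 2: the right inverse.} We show that $T_{\Psi_\delta,\eta'}$ has a right inverse of norm at most $C$. Split the data into an inner part, supported in $|z|\le\delta^{1/2}$, and an outer part.

To the outer part apply $S'$, and multiply by a logarithmic cut-off $\zeta$ which rises from $0$ at $|z|=\delta^{3/4}$ to $1$ at $|z|=\delta^{1/2}$. On its support $\Psi_\delta=\Psi'$, and the norms for $\Gamma$ and $K_\delta$ are uniformly equivalent. Since $|\nabla\zeta|\le C/(\rho|\log\delta|)$, the error has operator norm $O(1/|\log\delta|)$.

On $|z|\le\delta^{1/4}$ both $\eta'$ and the Higgs field vanish. So for the inner part it suffices to invert the Dirac operator there. Cover $\Gamma$ by arcs of length $\ell$ with bounded overlap, whose middle thirds partition $\Gamma$, and split the data accordingly. Over the arc centred at $s_0$, let $\varphi_s$ be the diffeomorphisms taking $P_s$ to $P_{s_0}$ that were used at the end of Lemma \ref{L:braid}, with $\varphi_{s_0}=\mathrm{id}$. Use the moving frame of $\Gamma$ and the coordinates $(\delta\varphi_s(z/\delta),s)$. Our Dirac operator then differs from the rescaled operator $D_{\mathcal B_{s_0}}$ by terms bounded by
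\[
C(\ell+\delta^{1/4})\big(|\nabla\psi|+|\psi|/\rho\big).
\]
The bound in property 3 is invariant under rescaling. Apply the inverse of the rescaled operator. Multiply the result by a cut-off in $s$, supported in the arc and equal to $1$ on its middle third, and by a logarithmic cut-off which falls from $1$ at $|z|=\delta^{1/2}$ to $0$ at $|z|=\delta^{1/4}$. After summing over the arcs, the total error has operator norm at most
\[
C\big(\ell+\delta^{1/4}/\ell+1/|\log\delta|\big).
\]
Choosing first $\ell$ and then $\delta$ small makes this less than $\frac12$. This gives the right inverse.

\textbf{Step 3: the solution.} The constant in Lemma \ref{L:product} does not depend on $K_\delta$. For small $\varepsilon$, Lemma \ref{L:newton} therefore corrects $(\Psi_\delta,\eta')$ by $O(\varepsilon)$ in $\IH\oplus\IH$ to a pair $(\Psi'',\eta'')$ with
\[
V(\Psi'')=0,\qquad \tL_{\Psi''}^\dagger\eta''=0 .
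\]
The norm of $\eta'$ is bounded below, so $\eta''\ne0$. By property 2 and Subsection \ref{SS:gauge}(b), $\Psi''$ is admissible along $K_\delta$ after a gauge transformation, with monodromy $\gamma$, mass $M$ and charge $k$. By Lemma \ref{L:dual}, $\tL_{\Psi''}$ is not surjective. \qed

\end{document}
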